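\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title[Homology exponents by counting primitives]
{Homology exponents for $H$-spaces by counting primitives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
A theorem of Cl\'ement and Scherer describes the $H$-spaces of finite
type which have finitely many non-trivial $k$-invariants and bounded
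$2$-torsion in their integral cohomology. We give a short proof by a
dimension count. The original statement is correct when the
fundamental group has no $2$-torsion, but not in general: the third
Postnikov section of $SO(3)$ is a counterexample. We prove it in a
corrected form, which allows any fundamental group and has a converse.
\end{abstract}

\maketitle

\section*{Introduction}

Serre showed in \cite{Serre} that a simply connected finite complex
with non-trivial mod $2$ homology has infinitely many non-trivial
homotopy groups. His method was to measure the growth of the
cohomology of Eilenberg-Mac\,Lane spaces. The refinements due to
McGibbon and Neisendorfer \cite{MN} and to Lannes and Schwartz
\cite{LS} rest instead on the Sullivan conjecture. Building on
\cite{Thesis, Clement}, Cl\'ement and Scherer \cite{CS} found a version
for $H$-spaces in which one only bounds the torsion. Say that $X$ has
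a \emph{homology exponent} if some power of $2$ annihilates the
$2$-primary torsion of $H^*(X;\Z)$. Their main theorem asserts that a
connected $H$-space of finite type with a homology exponent either has
infinitely many non-trivial $k$-invariants and homotopy groups, or is,
after $2$-completion, a product of copies of $B\Z/2^r$, $S^1$,
$\C P^\infty$, and $K(\Z,3)$.

In this generality the assertion is false. The Postnikov section
$SO(3)[3]$ has a homology exponent and is not such a product
(Example~\ref{ex:SO3}). What is missing is a $k$-invariant of order
two linking $\pi_1$ to $\pi_3$. Let $y_i$ be a generator of
$H^2(B\Z/2^{r_i};\Z)$, choose vectors $v_i\in\Z^b$, and let $E_k$ be
the homotopy fiber of the map
\begin{equation}\label{eq:k}
k=\sum_i 2^{r_i-1}y_i^2\otimes v_i\colon\quad
\prod_i B\Z/2^{r_i}\longrightarrow K(\Z^b,4),
\end{equation}
where the product is finite and may be empty.

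\medskip

\noindent{\bf Theorem \ref{t:main}} {\it Let $X$ be a connected
$H$-space of finite type with a homology exponent. Then either $X$ has
infinitely many non-trivial $k$-invariants and homotopy groups, or $X$
is $2$-locally equivalent to a product
$(S^1)^c\times(\C P^\infty)^a\times E_k$. Conversely, every such
product is an $H$-space with a homology exponent.}

\medskip

When $k=0$, the space $E_k$ is a product of copies of $B\Z/2^r$ and
$K(\Z,3)$. This is automatic if $\pi_1X$ has no $2$-torsion or if
$\pi_3X$ is finite. In these cases, and in particular for simply
connected spaces, we obtain exactly the statement of \cite{CS}.

We keep the general plan of \cite{CS}. An Eilenberg-Mac\,Lane space $K$
at the top of the Postnikov tower carries classes which detect
unbounded torsion, in the manner of Browder's infinite implications
\cite{Browder61}. The obstruction to extending such a class to $X$ is
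a primitive element of odd degree in the cohomology of the base. In
\cite{CS} it is shown to vanish by locating gaps in the cohomology of
all Postnikov $H$-spaces.

Our observation is that it suffices to extend \emph{some power} of
\emph{some} such class, and that this follows from the pigeonhole
principle. If $K$ is $K(\Z/2^r,n)$ or $K(\Z,n+1)$, there are on the
order of $L^{n-1}$ candidates in degrees up to $2^L$. The obstructions
lie in a vector space of dimension $O(L^{n-2})$, so a sum of
candidates extends. The bound is a crude form of Serre's growth
estimate, applied to the loop space of the base.

The proof for simply connected spaces occupies Sections~\ref{s:split}
to~\ref{s:main}. Besides textbook material, it uses Serre's
computation of $H^*(K;\F_2)$, two general facts about primitives
(Theorem~\ref{t:suspension}), and Browder's formula for the Bockstein
of a square. No result of \cite{Thesis, Clement, CS} is used.

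\section{Reduction to the universal cover}
\label{s:reduction}

This section deals with the fundamental group. It also identifies the
spaces which appear in the theorem, and gives the counterexample.

\begin{notation}
Spaces are connected and of finite type, and $H^*(X)$ means
$H^*(X;\F_2)$. We write $X[n]$ for the $n$-th Postnikov section, and
call $X$ a \emph{Postnikov piece} if $X\simeq X[n]$ for some $n$. The
Postnikov sections of an $H$-space are $H$-spaces, and its
$k$-invariants are primitive.

The mod $2$ cohomology Bockstein spectral sequence is denoted by
$\{B_r,d_r\}$, with $B_1=H^*(X)$ and $d_1=Sq^1$. The $2$-primary
torsion of $H^*(X;\Z)$ is annihilated by $2^e$ if and only if $d_r=0$
for all $r>e$. Localization at $2$ does not change this spectral
sequence, and we localize whenever it is convenient. We put
$R=\Z_{(2)}$. Note that a retract of a space with a homology exponent
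has one too.
\end{notation}

\begin{lemma}
\label{l:cover}
An $H$-space $X$ splits as $(S^1)^c\times X'$, where $X'$ is an
$H$-space with finite fundamental group. Moreover $X$ has a homology
exponent if and only if its universal cover $\widetilde X$ has one.
\end{lemma}

\begin{proof}
Let $X'$ be the homotopy fiber of a map $X\to(S^1)^c$ which induces
the projection of $\pi_1X$ onto its torsion free quotient. Multiplying
$c$ loops gives a section, and the multiplication
$(S^1)^c\times X'\to X$ is then an isomorphism on homotopy groups. As
a retract of $X$, the space $X'$ is an $H$-space. By the K\"unneth
formula it has an exponent if and only if $X$ does.

Let $q\colon\widetilde X\to X'$ be the universal covering, of finite
degree $m$. Its deck transformations are translations in the connected
$H$-space $\widetilde X$, so they are homotopic to the identity. Hence
\emph{both} composites of $q^*$ with the transfer are multiplication
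by $m$. A bound on the torsion of either space therefore gives one for
the other.
\end{proof}

\begin{proposition}
\label{p:small}
Let $X$ be an $H$-space such that $\pi_2X$ and $\pi_3X$ have no
$2$-torsion and $\pi_iX$ is finite of odd order for $i\geq4$. Then $X$
is $2$-locally equivalent to a product
$(S^1)^c\times(\C P^\infty)^a\times E_k$. Every such product is an
$H$-space with a homology exponent.
\end{proposition}

\begin{proof}
Split off the torus and localize. The homotopy groups are then
$A=\bigoplus_i\Z/2^{r_i}$, $R^a$, and $R^b$, in degrees $1$, $2$,
and~$3$. The first $k$-invariant lies in
$H^3(BA;R^a)=\Ext(H_2(BA;\Z),R^a)$. Being primitive, it pulls back to
zero along the Pontryagin product
$A\otimes A\to H_2(BA;\Z)=\Lambda^2A$. This is a surjection of finite
groups, so it induces an injection on $\Ext(-,R^a)$, and the
$k$-invariant vanishes.

Thus $P=X[2]$ is a product of copies of $B\Z/2^r$ and $K(R,2)$. Its
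multiplication is the product one, because $H^1(P\wedge P;A)=0$ and
$H^2(P\wedge P;R^a)=\Hom(A\otimes A,R^a)=0$. The second $k$-invariant
is primitive, so it is the sum of its restrictions to the factors, and
these are primitive. On a factor with generator $y$ in degree $2$, the
reduced coproduct of $my^2$ is $2m\,y\times y$. The class $y\times y$
has infinite order for $K(R,2)$ and order $2^r$ for $B\Z/2^r$. So the
second $k$-invariant has the form~\eqref{eq:k}.

The same computation shows that any map \eqref{eq:k} is an $H$-map, so
that $E_k$ is an $H$-space. The universal cover of the product is
$(\C P^\infty)^a\times K(\Z,3)^b$. By \cite{Serre} we have
$H^*(K(\Z,3))=\F_2[x_0,x_1,\dots]$, where $|x_i|=2^{i+1}+1$ and
$x_{i+1}=Sq^{|x_i|-1}x_i$. Here $Sq^1x_0=0$ and $Sq^1x_{i+1}=x_i^2$,
whence $B_2=\Lambda(x_0)=B_\infty$. The universal cover thus has a
homology exponent, and Lemma~\ref{l:cover} applies.
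\end{proof}

\begin{example}
\label{ex:SO3}
The $H$-space $X=SO(3)[3]$ has $\pi_1X=\Z/2$, $\pi_2X=0$, and
$\pi_3X=\Z$. It is doubly covered by $K(\Z,3)$, so it has a homology
exponent. The map $\mathbb RP^3=SO(3)\to X$ is $4$-connected. Hence
$H^4(X)=0$, and the generator $t\in H^1(X)$ satisfies $t^2\neq0$ and
$t^4=0$. In a product of copies of $B\Z/2^r$, $S^1$, $\C P^\infty$,
and $K(\Z,3)$, a class of degree one with non-zero square restricts
non-trivially to a factor $B\Z/2$, so its fourth power is non-zero.
Therefore $X$ is not such a product, even after $2$-completion.
\end{example}

\section{Splitting off the top of the tower}
\label{s:split}

We cut the Postnikov tower between the torsion and the free part of
one homotopy group. This allows us to treat the fibers $K(\Z/2^r,n)$
and $K(\Z,n+1)$ at the same time.

\begin{notation}
\label{n:level}
For $n\geq1$, a \emph{layer of level $n$} is a space $K$ of the form
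$K(\Z/2^r,n)$, with $r\geq1$, or $K(\Z,n+1)$. In both cases
$H^{n+1}(K;\Z)$ is cyclic, and $u\in H^{n+1}(K)$ denotes the reduction
of a generator. In the first case $\iota\in H^n(K)$ denotes the
fundamental class.
\end{notation}

Let $X$ be a simply connected $H$-space and let $n\geq2$ satisfy
\begin{equation}\label{eq:n}
\text{$\pi_{n+1}X$ has no $2$-torsion, and $\pi_iX$ is finite of odd
order for $i>n+1$.}
\end{equation}
Attach cells to $X$ to kill the torsion subgroup $T$ of $\pi_nX$ and
all the higher homotopy groups. This gives a fibration
\[
F\longrightarrow X\xrightarrow{\ p\ }Y,
\]
where $\pi_nY=\pi_nX/T$ is torsion free and $\pi_iY=0$ for $i>n$. The
fiber is $(n-1)$-connected, with $\pi_nF=T$ and $\pi_iF=\pi_iX$ for
$i>n$.

\begin{lemma}
\label{l:split}
The space $Y$ is an $H$-space and $p$ is an $H$-map. The fiber $F$ is
$2$-locally equivalent to $K(T,n)\times K(\pi_{n+1}X,n+1)$, hence to a
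finite product of layers of level $n$.
\end{lemma}

\begin{proof}
The pair $(Y\times Y,X\times X)$ is $n$-connected and its homology in
degree $n+1$ is the finite group $T\times T$. As $\pi_nY$ is torsion
free, all the obstruction groups $H^{i+1}(Y\times Y,X\times X;\pi_iY)$
vanish. So the composite $X\times X\to X\to Y$ extends over
$Y\times Y$. The extension is homotopic to the identity on each axis,
because $H^i(Y,X;\pi_iY)=0$ for all $i$.

The only $k$-invariant of $F_{(2)}$ lies in a group
$H^{n+2}(K(T,n);R^b)$. This group is zero, since $H_{n+1}(K(T,n);\Z)=0$
by the Hurewicz theorem and $H_{n+2}(K(T,n);\Z)$ is finite.
\end{proof}

\begin{proposition}
\label{p:obstruction}
Let $K$ be one of these layers and let $j\colon K\to F\to X$ be the
resulting $2$-local map. There is a primitive class
$\kappa\in H^{n+2}(Y)$ with the following property: if $\theta$ is a
homogeneous Steenrod operation and $\theta\kappa=0$, then $\theta u$
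lies in the image of $j^*$.
\end{proposition}

\begin{proof}
Let $v\in H^{n+1}(F)$ be the pullback of $u$ under the projection onto
$K$. It is the reduction of a class in $H^{n+1}(F;R)$. That class is
transgressive, because $T$ is finite and so $\widetilde H^i(F;R)=0$
for $i\leq n$. Hence $\delta v=p^*\kappa$ in $H^{n+2}(X,F)$ for some
$\kappa\in H^{n+2}(Y)$. If $\theta\kappa=0$, then
$\delta\theta v=p^*\theta\kappa=0$, so $\theta v$ extends to $X$.

The image of $\kappa$ in $H^*(X)$ is zero and $p$ is an $H$-map, so
$p^*\otimes p^*$ annihilates the reduced coproduct of $\kappa$. As $Y$
is simply connected, this reduced coproduct lies in
$H^{\leq n}(Y)\otimes H^{\leq n}(Y)$. But $p^*$ is injective in degrees
at most $n$. Thus $\kappa$ is primitive.
\end{proof}

\section{Counting the primitives}
\label{s:count}

We now bound the size of the space in which the obstructions
$\theta\kappa$ live. It is convenient to use lower indices: for a
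class $z$ of degree $d$, put $Sq_iz=Sq^{d-i}z$. This class has degree
$2d-i$, and $Sq_0z=z^2$. For $e=(e_0,\dots,e_{n-1})\in\N^n$ we write
\[
Sq_e=Sq_0^{e_0}Sq_1^{e_1}\cdots Sq_{n-1}^{e_{n-1}},
\qquad |e|=e_0+\dots+e_{n-1},
\]
where the exponents denote iteration. A composite of squares is
admissible exactly when its lower indices are non-decreasing, so
Serre's computation takes the following form.

\begin{theorem} {\rm (Serre, \cite{Serre})}
\label{t:serre}
Let $K$ be a layer of level $n$. Consider the primitive classes
$Sq_eu$ for $e\in\N^n$, together with the classes $Sq_e\iota$ for
$e_{n-1}=0$ if $K=K(\Z/2^r,n)$. They form a simple system of
generators: their square-free monomials are a basis of $H^*(K)$.
\hfill{\qed}
\end{theorem}

Each operation $Sq_i$ with $i\leq n-1$ at most doubles the degree $d$,
and at least doubles $d-n+1$. So the generators indexed by $e$ have
degrees
\begin{equation}\label{eq:degree}
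2^{|e|}\leq d\leq(n+1)2^{|e|}.
\end{equation}
For a space $W$, set $g_W(L)=\log_2\dim H^{\leq2^L}(W)$.

\begin{lemma}
\label{l:growth}
Let $m\geq1$ and let $W$ be a connected loop space such that
$\pi_{m+1}W$ is torsion free and $\pi_iW=0$ for $i>m+1$. Then
$g_W(L)=O(L^m)$.
\end{lemma}

\begin{proof}
By \eqref{eq:degree}, a layer $K$ of level $n$ has at most $2(L+1)^n$
simple generators of degree at most $2^L$. Hence
$g_K(L)\leq2(L+1)^n$. In a principal fibration with connected fiber,
the Serre spectral sequence bounds the function $g$ of the total space
by the sum of those of the base and the fiber. The Postnikov tower
builds $W$, $2$-locally, from finitely many circles and layers of
level at most $m$.
\end{proof}

\begin{lemma}
\label{l:monomials}
Let $z_1,\dots,z_N$ be linearly independent homogeneous primitives in
the cohomology of a connected loop space $W$. Then the $2^N$ products
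$z_I=\prod_{i\in I}z_i$, for $I\subset\{1,\dots,N\}$, are linearly
independent.
\end{lemma}

\begin{proof}
Given a non-trivial relation, let $t\geq1$ be the largest size of a
set $I$ which occurs in it. Pull back along the multiplication
$W^t\to W$ and project to $\widetilde H^*(W)^{\otimes t}$. This kills
$z_I$ if $|I|<t$. If $|I|=t$, it sends $z_I$ to the sum of the tensors
$z_{i_1}\otimes\dots\otimes z_{i_t}$ over all orderings of $I$. These
sums are linearly independent, a contradiction.
\end{proof}

To pass from $Y$ to $\Omega Y$ we use two classical facts. The first
is due to Milnor and Moore \cite[Proposition~4.21]{MM}. The second is
Browder's suspension theorem \cite[Theorem~5.14]{Browder63}; see also
\cite{Clark, Kane}. As usual, $P$ and $Q$ stand for primitives and
indecomposables.

\begin{theorem}
\label{t:suspension}
Let $Y$ be a simply connected $H$-space of finite type and let $d$ be
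odd. Then the natural map $P^dH^*(Y)\to Q^dH^*(Y)$ and the cohomology
suspension $Q^dH^*(Y)\to P^{d-1}H^*(\Omega Y)$ are both injective.
\hfill{\qed}
\end{theorem}

\begin{proposition}
\label{p:count}
Let $n\geq3$ and let $Y$ be a simply connected $H$-space such that
$\pi_nY$ is torsion free and $\pi_iY=0$ for $i>n$. The primitives of
odd degree at most $2^L$ in $H^*(Y)$ span a space of dimension
$O(L^{n-2})$.
\end{proposition}

\begin{proof}
Let $D$ be this dimension and put $N=\min(D,2^L)$. By
Theorem~\ref{t:suspension} there are $N$ linearly independent
primitives of degree at most $2^L$ in $H^*(\Omega Y)$. Their
square-free monomials have degree at most $2^{2L}$, so
Lemmas~\ref{l:monomials} and~\ref{l:growth} give
\[
N\leq g_{\Omega Y}(2L)=O(L^{n-2}).
\]
For large $L$ this is less than $2^L$, and then $D=N$.
\end{proof}

\section{Higher torsion in Eilenberg-Mac\,Lane spaces}
\label{s:EML}

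We next describe the classes whose powers detect unbounded torsion.
Proposition~\ref{p:transverse} is essentially Cl\'ement's theorem on
transverse elements \cite[Theorem~1.3.2]{Thesis}. We include a proof,
which is the basic step in Browder's infinite implications
\cite{Browder61}.

Recall that $B_r$ is a commutative differential algebra, so the square
of any $x\in B_r$ survives to $B_{r+1}$. If $x$ has even degree $2q$
and $y=d_rx$, then \cite[Theorem~5.4]{Browder61} (see also
\cite[Proposition~6.8]{May}) states that
\begin{equation}\label{eq:browder}
d_{r+1}(x^2)\ \text{ is the class of }\
\begin{cases}
xy+Sq^{2q}y&\text{if $r=1$,}\\
xy&\text{if $r>1$.}
\end{cases}
\end{equation}
For an $H$-space, $B_r$ is a differential Hopf algebra, dual to the
page $(B^r,d^r)$ of the homology Bockstein spectral sequence.

\begin{proposition}
\label{p:transverse}
Let $K$ be a layer and let $x\in B_r(K)$ be a primitive of even degree
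with $d_rx\neq0$. Then $d_{r+m}(x^{2^m})\neq0$ for all $m\geq0$.
\end{proposition}

\begin{proof}
The squaring map of the commutative Pontryagin ring $H_*(K;\F_2)$ is
dual to a ring endomorphism of $H^*(K)$ which kills the primitives.
These generate $H^*(K)$. Hence all classes of positive degree in
$H_*(K;\F_2)$, and so in $B^r$, have square zero.

The class $x^2\in B_{r+1}$ is again primitive of even degree, so it is
enough to treat $m=1$. Put $y=d_rx$, choose $b\in B^r$ with
$\langle y,b\rangle=1$, and let $a=d^rb$. Then $\langle x,a\rangle=1$,
and $ab$ is a cycle because $d^r(ab)=a^2=0$. Since $x$ and $y$ are
primitives of different degrees,
\[
\langle xy,ab\rangle=\langle x,a\rangle\langle y,b\rangle=1.
\]
When $r=1$, the extra term $Sq^{2q}y$ in \eqref{eq:browder} is
primitive and so vanishes on $ab$. Thus $d_{r+1}(x^2)$ takes the value
$1$ on the class of $ab$.
\end{proof}

\begin{corollary}
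\label{c:power}
Let $j\colon K\to X$ be a map from a layer. Let $x\in H^*(K)$ be a
primitive of even degree which survives to $B_r$ with $d_rx\neq0$. If
some power $x^{2^s}$ lies in the image of $j^*$, then $X$ has no
homology exponent.
\end{corollary}

\begin{proof}
Write $x^{2^s}=j^*w$, and suppose that the differentials $d_i$ vanish
for $X$ when $i>m$. The class $w^{2^m}$ survives to $B_{m+1}$, so it
is a permanent cycle. Then so is its image $x^{2^{s+m}}$, which
contradicts Proposition~\ref{p:transverse}.
\end{proof}

\section{Higher torsion in Postnikov pieces}
\label{s:main}

It remains to exhibit more candidates for Corollary~\ref{c:power} than
there is room for obstructions.

\begin{proposition}
\label{p:main}
Let $X$ be a simply connected $H$-space which is a Postnikov piece and
has a homology exponent. Then $\pi_2X$ and $\pi_3X$ have no
$2$-torsion, and $\pi_iX$ is finite of odd order for $i\geq4$.
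\end{proposition}

\begin{proof}
Let $n\geq2$ be the smallest integer satisfying \eqref{eq:n}, and form
the fibration $F\to X\to Y$ of Section~\ref{s:split}. We must show
that $n=2$ and that $\pi_2X$ has no $2$-torsion.

Suppose that $n\geq3$. By minimality, $\pi_nX$ has $2$-torsion or
$\pi_{n+1}X$ is infinite. So $F$ has a factor $K$ which is a layer of
level $n$. Take $j$ and $\kappa$ as in
Proposition~\ref{p:obstruction}. For $e\in\N^n$, let $\theta_e$ be the
composite of Steenrod squares which acts as $Sq_e$ in degree $n+1$.
Consider the $L^{n-1}$ sequences $e$ with
\[
e_1=0,\qquad 2\leq e_2<L+2,\qquad 0\leq e_i<L\ \text{ for }i\neq1,2.
\]
The degree of any class $Sq_2Sq_2z$ is $4|z|-6$. Therefore
\begin{equation}\label{eq:parity}
|\theta_eu|=2^{e_0+1}\cdot(\text{an odd number}),
\end{equation}
and the primitive $\theta_e\kappa$ has odd degree $|\theta_eu|+1$. As
$|e|\leq(n-1)L$, this degree is at most $2^{nL}$ for large $L$,
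by~\eqref{eq:degree}.

By Proposition~\ref{p:count}, these $L^{n-1}$ classes $\theta_e\kappa$
lie in a space of dimension $O(L^{n-2})$. For large $L$ there is thus
a non-empty set $I$ of sequences such that the operations $\theta_e$,
$e\in I$, have the same degree and $\sum_{e\in I}\theta_e\kappa=0$. By
\eqref{eq:parity}, all $e\in I$ have the same first entry $e_0=s$.
Proposition~\ref{p:obstruction} shows that the image of $j^*$ contains
\[
\sum_{e\in I}\theta_eu=x^{2^s},\qquad\text{where}\quad
x=\sum_{e\in I}Sq_2^{e_2}Sq_3^{e_3}\cdots Sq_{n-1}^{e_{n-1}}u.
\]
The class $x$ is primitive of even degree. The relation
$Sq^1Sq^{2i}=Sq^{2i+1}$ says that $Sq^1Sq_2z=Sq_1z$ when $|z|$ is
even. Since $e_2\geq2$, we get
\[
Sq^1x=\sum_{e\in I}Sq_1Sq_2^{e_2-1}Sq_3^{e_3}\cdots
Sq_{n-1}^{e_{n-1}}u.
\]
This is a sum of distinct generators from Theorem~\ref{t:serre}, so it
is non-zero. By Corollary~\ref{c:power}, $X$ has no homology exponent,
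a contradiction.

Hence $n=2$. If $\pi_2X$ has $2$-torsion, then $F$ has a factor
$K=K(\Z/2^r,2)$, and $j$ induces on $\pi_2$ the inclusion of a direct
summand. The class $\iota$ is then in the image of $j^*$. As
$d_r\iota\neq0$, Corollary~\ref{c:power} again gives a contradiction.
\end{proof}

\begin{theorem}
\label{t:main}
Let $X$ be a connected $H$-space of finite type with a homology
exponent. Then either $X$ has infinitely many non-trivial
$k$-invariants and homotopy groups, or $X$ is $2$-locally equivalent
to a product $(S^1)^c\times(\C P^\infty)^a\times E_k$. Conversely,
every such product is an $H$-space with a homology exponent.
\end{theorem}

\begin{proof}
A space with infinitely many non-trivial $k$-invariants has infinitely
many non-trivial homotopy groups. Suppose then that only finitely many
$k$-invariants are non-trivial. For all large $m$ the map
$X[m+1]\to X[m]$ has a section, so $X[m]$ is a retract of $X$ and has
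a homology exponent. By Lemma~\ref{l:cover}, so does the universal
cover of $X[m]$. We apply Proposition~\ref{p:main} to this cover, for
every large $m$, and find that $X$ satisfies the hypotheses of
Proposition~\ref{p:small}. That proposition gives both the
decomposition and the converse.
\end{proof}

\section{Comparison with the original proof}
\label{s:compare}

We indicate what has been replaced, using the numbering of the arXiv
version of \cite{CS}. The argument there has a separate case for a
torsion free top homotopy group, which needs a splitting obtained from
Ganea's theorem and Zabrodsky's lemma (Proposition~2.3). Cutting the
tower as in Section~\ref{s:split} removes this case distinction. The
gap theorem (Proposition~3.5) is proved there by following the Hopf
algebra structure through every stage of the tower, using work of
Smith and a lemma of Kane. We need only the dimension inequality from
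the Serre spectral sequence, and one application of the suspension
theorem. The price is that the count does not name the degrees in
which the high torsion occurs.

\begin{remark}
Two steps in the first section of \cite{CS} cannot be retained. The
proof of Proposition~1.2 there overlooks the non-zero primitive class
$2^{r-1}y^2\in H^4(B\Z/2^r;\Z)$, which is the source of
Example~\ref{ex:SO3}. Lemma~1.3 there, used to make $\pi_2$ finite,
claims that a homology exponent passes from the base to the total
space of an $H$-fibration with fiber $S^1$. This fails for
\[
S^1\longrightarrow\Omega(S^3\langle3\rangle)\longrightarrow\Omega S^3.
\]
Indeed $H^*(\Omega S^3;\Z)$ is a torsion free divided power algebra,
and the Gysin sequence gives
$H^{2m}(\Omega(S^3\langle3\rangle);\Z)\cong\Z/m$ for $m\geq1$. The
proof above makes no assumption on $\pi_2$, so it does not need such a
reduction.
\end{remark}

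\begin{thebibliography}{99}

\bibitem{Browder61}
W. Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2)
\textbf{74} (1961), 24--51.

\bibitem{Browder63}
W. Browder, \emph{On differential Hopf algebras}, Trans. Amer. Math.
Soc. \textbf{107} (1963), 153--176.

\bibitem{Clark}
A. Clark, \emph{Homotopy commutativity and the Moore spectral
sequence}, Pacific J. Math. \textbf{15} (1965), 65--74.

\bibitem{Thesis}
A. Cl\'ement, \emph{Integral cohomology of finite Postnikov towers},
Ph.D. thesis, Universit\'e de Lausanne, 2002.

\bibitem{Clement}
A. Cl\'ement, \emph{Integral cohomology of $2$-local Hopf spaces with
at most two non-trivial finite homotopy groups}, in: An alpine
anthology of homotopy theory, Contemp. Math. \textbf{399}, Amer. Math.
Soc., 2006.

\bibitem{CS}
A. Cl\'ement and J. Scherer, \emph{Homology exponents for $H$-spaces},
Rev. Mat. Iberoam. \textbf{24} (2008), 963--980; arXiv:math/0612276.

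\bibitem{Kane}
R. M. Kane, \emph{The homology of Hopf spaces}, North-Holland
Mathematical Library \textbf{40}, North-Holland, 1988.

\bibitem{LS}
J. Lannes and L. Schwartz, \emph{\`A propos de conjectures de Serre et
Sullivan}, Invent. Math. \textbf{83} (1986), 593--603.

\bibitem{May}
J. P. May, \emph{A general algebraic approach to Steenrod operations},
in: The Steenrod algebra and its applications, Lecture Notes in Math.
\textbf{168}, Springer, 1970, 153--231.

\bibitem{MN}
C. A. McGibbon and J. A. Neisendorfer, \emph{On the homotopy groups of
a finite-dimensional space}, Comment. Math. Helv. \textbf{59} (1984),
253--257.

\bibitem{MM}
J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{Serre}
J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes
d'Eilenberg-MacLane}, Comment. Math. Helv. \textbf{27} (1953),
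198--232.

\end{thebibliography}

\end{document}
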